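\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the Schr\"odinger equation with nonlinearity $u\bar u$:\\[.5ex]
an elementary proof of sharp well-posedness\\[.5ex] and ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}\quad
We consider the equation
$$
iu_t+u_{xx}=u\bar u
$$
on the line, with data in the space $H^{s,a}(\R)$, $s\le 0\le a$, whose Fourier
weight is $|\xi|^a$ for $|\xi|\le1$ and $|\xi|^s$ for $|\xi|>1$. Li and Wu showed
that the problem is locally well-posed if $a<\frac12$ and
$s\ge-\frac14-\frac a2$, which includes $H^{-1/4}(\R)$, and ill-posed if
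$a>\frac12$ or $s<-\frac14-\frac a2$. We give a short proof of these results. The
iteration runs in one explicit norm, which measures the increments in time of
$e^{it\xi^2}\hat u(\xi,t)$. The bilinear estimate follows, endpoint included, from
a shift by half a period and the Cauchy--Schwarz inequality. No Bourgain space,
Strichartz estimate or dyadic decomposition enters it. The ill-posedness argument
also covers $a=\frac12$.}

\bigskip
\noindent{\small{\bf MR(2020) Subject Classification:}\quad 35Q55}

\section{Introduction}

The subject of this paper is the initial value problem (IVP)
\begin{equation}\label{NLS}
iu_t+u_{xx}=u\bar u,\qquad u(x,0)=u_0(x),\qquad x\in\R,
\end{equation}
with rough complex-valued data. Local well-posedness in $L^2(\R)$ follows from
Strichartz estimates \cite{T}. Kenig, Ponce and Vega \cite{KPV} reached $H^s(\R)$
with $s>-\frac14$ through a bilinear estimate in the Bourgain space $X_{s,b}$. That
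estimate is false for $s\le-\frac14$, see \cite{KPV,NTT}. For the nonlinearity
$u^2$, Bejenaru and Tao \cite{BT} overcame a similar obstruction by modifying the
Bourgain space. Modified spaces then gave the endpoint $s=-\frac14$ for
\eqref{NLS}, in the works of Kishimoto \cite{K}, Kishimoto and Tsugawa \cite{KT},
Li and Wu \cite{LW}, and Wang \cite{W}.

The threshold $-\frac14$ comes from two high frequencies which produce a very low
one, and it moves if low frequencies are given less weight. For $s\le0\le a$ put
$$
\|u\|_{H^{s,a}}=\|m\hat u\|_{L^2},\qquad m(\xi)=\min\{|\xi|^a,|\xi|^s\}.
$$
Thus $H^{s,0}=H^s$. When $a<\frac12$, this norm defines a Hilbert space of tempered
distributions in which $H^1$ is dense. When $a\ge\frac12$, we shall apply it only to
$H^1$ functions. Sharp results in this scale were obtained in \cite{LW} and
\cite{KT}. We prove the following two theorems, which contain Theorems 1.1--1.4 of
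\cite{LW}; the statements about $H^s$ correspond to $a=0$.

\begin{thm}[Ill-posedness]\label{ill}
Let $s\le0\le a$, and suppose that $s<-\frac14-\frac a2$ or $a\ge\frac12$. Given
$0<T\le1$ and $r>0$, there are Schwartz functions $\phi,\phi_n$ of $H^{s,a}$ norm at
most $r$, whose $H^1$ solutions $u,u_n$ exist on $[0,T]$, such that
$$
\|\phi_n-\phi\|_{H^{s,a}}\to0,\qquad
\liminf_{n\to\infty}\|u_n(T)-u(T)\|_{H^{s,a}}>0 .
$$
So the solution operator is not continuous, let alone uniformly continuous, in the
$H^{s,a}$ norm.
\end{thm}

\begin{thm}[Well-posedness]\label{well}
Let
\begin{equation}\label{range}
0\le a<\tfrac12,\qquad -\tfrac14-\tfrac a2\le s\le0 .
\end{equation}
There is $\varepsilon_0=\varepsilon_0(s,a)>0$ with the following property. For $R>0$
set
\begin{equation}\label{delta}
\delta=\min\big\{(\varepsilon_0/R)^{\frac4{3+2s}},\,
(\varepsilon_0/R)^{\frac4{3+2a}}\big\}.
\end{equation}
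If $\|u_0\|_{H^{s,a}}\le R$, then \eqref{NLS} has a solution
$u\in C([0,\delta];H^{s,a})$, unique among those whose profile lies in the space
$Z_\delta$ of Section 2. The map $u_0\mapsto u$ is Lipschitz from this ball to
$C([0,\delta];H^{s,a})$. If also $u_0\in H^1$, then $u$ is the usual $H^1$ solution
on all of $[0,\delta]$.
\end{thm}

For $R\ge\varepsilon_0$ the lifetime is $\delta\sim R^{-4/(3+2s)}$, the power which
the scaling argument of \cite{LW} gives. By the last assertion, the solution map is
the unique continuous extension of the classical flow, so it does not depend on our
choice of working space. The segment $a=\frac12$, $-\frac12\le s\le0$ was left open
in \cite{LW} and is included in Theorem \ref{ill}. Since \cite{KT} also contains
ill-posedness results in $H^{s,a}$, we claim no priority for this case. Our
contribution is the proof.

The earlier proofs of well-posedness work with the space-time Fourier transform. In
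\cite{LW} the working space is a sum of two Bourgain-type spaces, and the bilinear
estimate needs a pasting lemma, linear and bilinear Strichartz estimates,
interpolation, and a long division according to frequencies and modulations. The
proofs in \cite{K,KT} also rest on modified restriction norms. The short proof in
\cite{W} treats $a=0$, and relies on Tao's dyadic block estimates \cite{Tao} and on
the standard $X_{s,b}$ theory for the high frequencies.

We stay in the time variable. We ask that, for each $\xi$, the function
$t\mapsto e^{it\xi^2}\hat u(\xi,t)$ be Lipschitz up to an error of relative size
$\jb\xi^{-1}$. One estimate for a scalar oscillatory integral (Lemma \ref{osc}) and
one pointwise inequality between weights (Lemma \ref{weight}) then give the bilinear
estimate in the whole range \eqref{range}.

Several ideas are borrowed. Our norm may be viewed as a substitute, in the time
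variable, for the sum spaces of \cite{BT,K,LW}. At low frequency it retains only a
supremum in time, as in Guo \cite{Guo} and Wang \cite{W}. The gain from the
oscillation is the one exploited by normal forms \cite{S,BIT}, which were applied to
rough quadratic Schr\"odinger equations by Oh and Stefanov \cite{OS} and to a system
by Correia and Deiga \cite{CD}, in both cases together with Bourgain spaces. We obtain
this gain from the half-period shift in the classical proof of the Riemann--Lebesgue
lemma. Integrating first in time, and measuring the time increments of the profile,
are features of the work of Gubinelli \cite{Gu} and of Chouk and Gubinelli \cite{CG}.
The ill-posedness proof follows the scheme of \cite{BT}. Its first example is that of
\cite{LW}, and its second uses an auxiliary Banach algebra, as Iwabuchi and Ogawa
\cite{IO} do.

\medskip
\noindent{\bf Some notations.} The constants in $\lesssim$ and $\sim$ depend only on
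$s$, $a$ and a bump function fixed in Section 5. We write $\jb\xi=(1+\xi^2)^{1/2}$,
and $\chi_A$ is the indicator of $A$. The Fourier transform is normalized by
$u(x)=\int e^{ix\xi}\hat u(\xi)\,d\xi$, so that
$$
\|u\|_{L^\infty}\le\|\hat u\|_{L^1},\qquad
\widehat{u\bar v}(\xi)=\int\hat u(\xi+\eta)\overline{\hat v(\eta)}\,d\eta .
$$
We take the elementary $H^1$ theory for granted. Since
$\|u\bar v\|_{H^1}\lesssim\|u\|_{L^\infty}\|v\|_{H^1}+\|u\|_{H^1}\|v\|_{L^\infty}$
and $H^1\subset L^\infty$, each $u_0\in H^1$ has a unique maximal solution in
$C([0,T^*);H^1)$. By Gronwall's inequality, it is unbounded in $L^\infty$ if
$T^*<\infty$.

Section 2 introduces the working space and Section 3 contains the two lemmas. In
Section 4 we state the bilinear estimate and deduce Theorem \ref{well} from it.
Theorem \ref{ill} is proved in Section 5, and the bilinear estimate in Section 6.
Condition \eqref{range} is assumed everywhere except in Section 5.

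\section{Construction of the working space}

Call $U(\xi,t)=e^{it\xi^2}\hat u(\xi,t)$ the \emph{profile} of $u$. Because
$\xi^2-(\xi+\eta)^2+\eta^2=-2\xi\eta$, Duhamel's formula for \eqref{NLS} reads
\begin{equation}\label{IE}
U=\hat u_0+N(U,U),
\end{equation}
where
\begin{equation}\label{N}
N(U,V)(\xi,t)=-i\int_\R\Big(\int_0^te^{-2i\xi\eta\tau}\,U(\xi+\eta,\tau)\,
\overline{V(\eta,\tau)}\,d\tau\Big)d\eta .
\end{equation}
The time integral is taken first. For $u\in C([0,T];L^2)$ the order is immaterial,
by Fubini's theorem.

For $f\in C([0,T])$ and $\xi\in\R$, let $[f]_\xi$ be the least constant $A$ such that
\begin{equation}\label{norm}
|f(t)|\le A,\qquad |f(t)-f(t')|\le A\big(|t-t'|+\jb\xi^{-1}\big)
\qquad\text{for all }t,t'\in[0,T].
\end{equation}
This is a norm on $C([0,T])$. For $U:\R\times[0,T]\to\C$, measurable in $\xi$ and
continuous in $t$, define
$$
[U](\xi)=[U(\xi,\cdot)]_\xi,\qquad \|U\|_{Z_T}=\big\|m\,[U]\big\|_{L^2}.
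$$
The function $[U]$ is measurable, since rational times suffice in \eqref{norm}. Our
working space $Z_T$ consists of those $U$ with $\|U\|_{Z_T}<\infty$, two functions
being identified if they agree for almost every $\xi$.

The space $Z_T$ is complete. Indeed, if $\sum\|U_j\|_{Z_T}<\infty$, then
$\sum[U_j](\xi)<\infty$ for almost every $\xi$. For these $\xi$ the series $\sum U_j$
converges uniformly in $t$, and its tails tend to zero in $Z_T$ by the triangle
inequality. Regarding $\hat u_0$ as constant in time, we also have
\begin{equation}\label{lin}
\|\hat u_0\|_{Z_T}=\|u_0\|_{H^{s,a}},\qquad
\sup_{0\le t\le T}\|u(t)\|_{H^{s,a}}\le\|U\|_{Z_T}.
\end{equation}
If $U\in Z_T$, then $u\in C([0,T];H^{s,a})$ by dominated convergence. By a
\emph{solution} on $[0,T]$ we mean a function $u$ whose profile lies in $Z_T$ and
satisfies \eqref{IE}.

\section{Two Preliminary Estimates}

The first lemma concerns the inner integral in \eqref{N}. Put
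$$
K(\xi,\eta)=\frac1{\jb{\xi+\eta}}+\frac1{\jb\eta}
+\frac{\chi_{\{|\xi|\le1\}}}{\jb{\xi\eta}} .
$$

\begin{lem}\label{osc}
Let $\xi\eta\ne0$, $f,g\in C([0,T])$ and
$h(t)=\int_0^te^{-2i\xi\eta\tau}f(\tau)\overline{g(\tau)}\,d\tau$. Then
$$
[h]_\xi\lesssim(1+T)\,K(\xi,\eta)\,[f]_{\xi+\eta}\,[g]_\eta .
$$
\end{lem}

\begin{proof}
Normalize $[f]_{\xi+\eta}=[g]_\eta=1$, and write $F=f\bar g$ and
$\ell=\jb{\xi+\eta}^{-1}+\jb\eta^{-1}$. Then
$$
|F(\tau)|\le1,\qquad |F(\tau)-F(\tau')|\le2|\tau-\tau'|+\ell .
$$
The exponential changes sign under a shift by $p=\pi/(2|\xi\eta|)$. So on any full
period $[c,c+2p]\subset[0,T]$,
$$
\Big|\int_c^{c+2p}e^{-2i\xi\eta\tau}F(\tau)\,d\tau\Big|
=\Big|\int_c^{c+p}e^{-2i\xi\eta\tau}\big(F(\tau)-F(\tau+p)\big)\,d\tau\Big|
\le p(2p+\ell).
$$
An interval $[t',t]\subset[0,T]$ consists of at most $(t-t')/(2p)$ full periods and a
remainder shorter than $2p$. Hence
$$
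|h(t)-h(t')|\le(t-t')\big(p+\tfrac\ell2\big)+2p\le\ell\,(t-t')+(2+T)p .
$$
As $h(0)=0$, this gives $[h]_\xi\le(2+T)(\ell+p\jb\xi)$. We also have
$[h]_\xi\le\max\{1,T\}$, because $|h'|\le1$. Therefore
$$
[h]_\xi\le(2+T)\big(\ell+\min\{1,p\jb\xi\}\big).
$$
The last minimum is $\lesssim\jb\eta^{-1}$ if $|\xi|>1$, and
$\lesssim\jb{\xi\eta}^{-1}$ if $|\xi|\le1$.
\end{proof}

The second lemma compares $K$ with the weight. Set
$$
k(y)=\frac1{\jb y\,m(y)},\qquad q(y)=\frac{|y|^a}{\jb y}.
$$
By \eqref{range} we have $0\le a<\frac12$ and $s>-\frac12$, so both $k$ and $q$ belong
to $L^2(\R)$.

\begin{lem}\label{weight}
For $\eta\neq0$ and $\xi+\eta\ne0$,
$$
M(\xi,\eta):=\frac{m(\xi)K(\xi,\eta)}{m(\xi+\eta)\,m(\eta)}
\lesssim k(\eta)+k(\xi+\eta)+k(\xi)+|\eta|^{\frac12}q(\xi\eta).
$$
\end{lem}

\begin{proof}
Label $\eta$ and $\xi+\eta$ as $\zeta$ and $\zeta'$, in such a way that
$|\zeta|\le|\zeta'|$. Then $|\xi|\le2|\zeta'|$ and $|\zeta'|\le|\zeta|+|\xi|$.

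\smallskip
\noindent{\bf Part 1.} $|\zeta|\le2\max\{1,|\xi|\}$. If $|\xi|>1$, then
$|\zeta'|\sim|\xi|$ and $K\le2\jb\zeta^{-1}$. If $|\xi|\le1$, then $|\zeta'|\le3$, so
$m(\zeta')\sim|\zeta'|^a\gtrsim|\xi|^a$ and $K\le3\lesssim\jb\zeta^{-1}$. Either way
$m(\xi)\lesssim m(\zeta')$ and $K\lesssim\jb\zeta^{-1}$, which gives
$M\lesssim k(\zeta)$.

\smallskip
\noindent{\bf Part 2.} $|\zeta|>2\max\{1,|\xi|\}$. Now $|\xi+\eta|\sim|\eta|$ and
$M\sim m(\xi)|\eta|^{-2s}K$. If $|\xi|>1$, then $K\sim|\eta|^{-1}$, and $1+2s>0$ gives
$$
M\sim|\xi|^s|\eta|^{-1-2s}\le|\xi|^{-1-s}\sim k(\xi).
$$
If $|\xi|\le1$, then $K\lesssim\jb{\xi\eta}^{-1}$, and $-2s\le a+\frac12$ gives
\[
M\lesssim\frac{|\xi|^a|\eta|^{a+\frac12}}{\jb{\xi\eta}}=|\eta|^{\frac12}q(\xi\eta).
\qedhere
\]
\end{proof}

\section{Preparatory Theory}

The following estimate is derived from the two lemmas in Section 6.

\begin{prop}\label{bil}
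For each $T>0$ there is a constant $C_T=C(s,a,T)$ such that the following holds for
$U,V\in Z_T$. The $\eta$-integral in \eqref{N} converges absolutely for almost every
$\xi$ and all $t$, the function $N(U,V)$ belongs to $Z_T$, and
\begin{align}
\|N(U,V)\|_{Z_T}&\le C_T\|U\|_{Z_T}\|V\|_{Z_T},\label{BE}\\
\|\jb\xi N(U,U)\|_{Z_T}&\le2C_T\|U\|_{Z_T}\|\jb\xi U\|_{Z_T}.\label{BE1}
\end{align}
\end{prop}

\noindent{\it Proof of Theorem \ref{well}.} Put $\varepsilon_0=1/(8C_1)$.

\smallskip
\noindent{\bf Step 1.} \emph{Small data.} Let $\|u_0\|_{H^{s,a}}\le\varepsilon_0$. By
\eqref{lin} and \eqref{BE}, the map $U\mapsto\hat u_0+N(U,U)$ sends the ball
$\|U\|_{Z_1}\le2\varepsilon_0$ into itself, with Lipschitz constant at most $\frac12$.
It therefore has a unique fixed point there. The fixed points $U,V$ for two such data
$u_0,v_0$ satisfy
\begin{equation}\label{lip}
\|U\|_{Z_1}\le2\|u_0\|_{H^{s,a}},\qquad \|U-V\|_{Z_1}\le2\|u_0-v_0\|_{H^{s,a}}.
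\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{Scaling.} The symmetry
$u\mapsto\lambda^{-2}u(x/\lambda,t/\lambda^2)$ acts on profiles by
$U_\lambda(\xi,t)=\lambda^{-1}U(\lambda\xi,t/\lambda^2)$, and a change of variables
shows that $N(U_\lambda,U_\lambda)=N(U,U)_\lambda$. The definitions give
$$
m(\xi/\lambda)\le\max\{\lambda^{-s},\lambda^{-a}\}\,m(\xi),\qquad
[U_\lambda](\xi)\le\lambda^{-1}\max\{1,\lambda^{-2}\}\,[U](\lambda\xi).
$$
With $\kappa(\lambda)=\max\{\lambda^{-\frac32-s},\lambda^{-\frac32-a}\}$, it follows
that
\begin{equation}\label{scale}
\|u_{0,\lambda}\|_{H^{s,a}}\le\kappa(\lambda)\|u_0\|_{H^{s,a}},\qquad
\|U_\lambda\|_{Z_{\lambda^2T}}\le\max\{1,\lambda^{-2}\}\,\kappa(\lambda)\|U\|_{Z_T}.
\end{equation}
For $\delta$ as in \eqref{delta} and $\lambda=\delta^{-1/2}$ we have
$\kappa(\lambda)R\le\varepsilon_0$. Apply Step 1 to the rescaled data and scale back.
This gives existence on $[0,\delta]$ and Lipschitz dependence.

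\smallskip
\noindent{\bf Step 3.} \emph{Uniqueness.} Let $U,V\in Z_T$ solve \eqref{IE} with the
same datum. By \eqref{scale} with a large $\lambda$, we may assume that $T$ is an
integer and that both norms are at most $2\varepsilon_0$. Then $U=V$ on $[0,1]$ by
Step 1. Time translation replaces $U$ by $e^{-i\xi^2}U(\xi,t+1)$, which preserves the
equation and does not increase the norm. So $U=V$ on $[1,2]$, and so on.

\smallskip
\noindent{\bf Step 4.} \emph{Data in $H^1$.} By scaling, we may work in the setting of
Step 1. Let $v$ be the $H^1$ solution, defined on $[0,T^*)$. For $T<T^*$ its profile
satisfies \eqref{IE} and
$$
[V](\xi)\le|\hat u_0(\xi)|+\jb\xi\int_0^T|\widehat{v\bar v}(\xi,\tau)|\,d\tau .
$$
The right side is in $L^2$ and $m\le1$, so $V\in Z_T$. By Step 3, $v=u$ wherever both
are defined. Next, by \eqref{BE1}, the Picard iterates $U^{(j)}$ starting from
$U^{(0)}=0$ obey
$$
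\|\jb\xi U^{(j+1)}\|_{Z_1}\le\|\jb\xi\hat u_0\|_{L^2}+\tfrac12\|\jb\xi U^{(j)}\|_{Z_1}.
$$
Thus, for $0\le t\le1$,
$$
\|U^{(j)}(\cdot,t)\|_{L^1}\le\|k\|_{L^2}\|\jb\xi U^{(j)}\|_{Z_1}
\le2\|k\|_{L^2}\|\jb\xi\hat u_0\|_{L^2}.
$$
By Fatou's lemma the same bound holds for $U$. Hence $u$ is bounded on
$\R\times[0,1]$, and $T^*>1$.\hfill$\Box$

\medskip
\noindent{\it Remark.} The solution satisfies \eqref{NLS} in the sense of
distributions, with the product defined by frequency truncation as in \cite{C}.
Indeed, $U_n=\chi_{\{|\xi|\le n\}}U$ tends to $U$ in $Z_T$, and
$\sup_t|U_n|\in L^1_\xi$. By Fubini's theorem, $N(U_n,U_n)$ is the profile of the usual
Duhamel integral of $|u_n|^2$. Letting $n\to\infty$ in \eqref{BE}, we find that
$|u_n|^2\to iu_t+u_{xx}$ in $\mathcal D'(\R\times(0,T))$.

\section{Ill-posedness Analysis}

We prove Theorem \ref{ill} with the help of two observations. First, suppose that
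$\|N(U,V)\|\le C\|U\|\|V\|$ for some norm, and that $U=f+N(U,U)$ with
$\|U\|\le2\|f\|$. Then $\|U-f\|\le4C\|f\|^2$, and hence
\begin{equation}\label{exp}
\|U-f-N(f,f)\|=\|N(U-f,U)+N(f,U-f)\|\le12C^2\|f\|^3 .
\end{equation}
Second, let $f,g\ge0$ be independent of time. Suppose that, for a given $\xi$, we have
$|\xi\eta|\le\frac12$ whenever $f(\xi+\eta)g(\eta)\ne0$. Since $T\le1$ and
$\cos1>\frac12$, taking the real part of $iN$ gives
\begin{equation}\label{low}
|N(f,g)(\xi,T)|\ge\frac T2\int f(\xi+\eta)g(\eta)\,d\eta .
\end{equation}
Fix $\theta\in C_c^\infty((1,2))$ with $\theta\ge0$ and $\int\theta=1$. Below,
$\varepsilon>0$ is small in terms of $T,r,s,a$, and $n$ is large.

\medskip
\noindent{\bf Part 1.} $a<\frac12$ and $s<\sigma:=-\frac14-\frac a2$. Take
$$
\phi=0,\qquad \hat\phi_n(\xi)=\varepsilon n^{-\sigma}\theta(\xi-n).
$$
Then $\|\phi_n\|_{H^{\sigma,a}}\lesssim\varepsilon$ and
$\|\phi_n\|_{H^{s,a}}\lesssim\varepsilon n^{s-\sigma}\to0$. By Section 4 applied to the
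pair $(\sigma,a)$, the solution $u_n$ exists on $[0,1]$, and \eqref{exp} holds in the
corresponding space $Z_1$.

On $I_n=(0,\frac1{6n})$ we have $\hat\phi_n=0$, and the weights of $H^{s,a}$ and
$H^{\sigma,a}$ both equal $|\xi|^a$. Moreover,
$\int\theta(\xi+\eta)\theta(\eta)\,d\eta\ge\frac12$ there, because this integral tends
to $\|\theta\|_{L^2}^2\ge1$ as $\xi\to0$. Since $\hat\phi_n$ is supported in $(0,3n)$,
inequality \eqref{low} yields
$$
|N(\hat\phi_n,\hat\phi_n)(\xi,T)|\ge\tfrac14T\varepsilon^2n^{a+\frac12},
\qquad\xi\in I_n .
$$
As $\||\xi|^a\|_{L^2(I_n)}\sim n^{-a-\frac12}$, we conclude from \eqref{exp} that
$$
\|u_n(T)\|_{H^{s,a}}\ge cT\varepsilon^2-C\varepsilon^3,
$$
with $c,C>0$ independent of $n$ and $\varepsilon$. The right side is positive for small
$\varepsilon$.

\medskip
\noindent{\bf Part 2.} $a\ge\frac12$. Here we use the norm
$\|U\|=\sup_{0\le t\le1}\|U(\cdot,t)\|_{L^1}$, for which
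$\|N(U,V)\|\le\|U\|\|V\|$. Let $u_0\in H^1$ and $A=\|\hat u_0\|_{L^1}\le\frac12$. The
continuous function $B(t)=\|\hat u(t)\|_{L^1}$ satisfies $B(t)\le A+\int_0^tB^2$, so
$B(t)\le A/(1-At)\le2A$ for $t\le1$, as long as the solution exists. Thus the solution
exists on $[0,1]$, and \eqref{exp} holds with $C=1$.

Now take
$$
\hat\phi=\varepsilon\theta,\qquad\hat\phi_n=\varepsilon(\theta+g_n),\qquad
g_n(\xi)=\frac1n\sum_{j=n+1}^{2n}2^j\theta(2^j\xi).
$$
The function $g_n$ has integral $1$ and is supported in $(0,2^{-n})$. Its terms have
disjoint supports, so
$$
\|\phi_n-\phi\|_{H^{s,a}}^2\le\varepsilon^2\int|\xi|\,g_n(\xi)^2\,d\xi
=\frac{\varepsilon^2}n\int\xi\,\theta(\xi)^2\,d\xi\to0 .
$$
On $J=(1,2)$ we have $\hat\phi_n=\hat\phi$. We also have $N(g_n,\theta+g_n)=0$ there,
since $\xi+\eta>1$ when $\xi\in J$ and $\eta>0$. So on $J$ the two quadratic terms
differ by $\varepsilon^2N(\theta,g_n)$. For large $n$, inequality \eqref{low} gives
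$$
\int_J|N(\theta,g_n)(\xi,T)|\,d\xi
\ge\frac T2\int g_n(\eta)\int_J\theta(\xi+\eta)\,d\xi\,d\eta=\frac T2 .
$$
Apply \eqref{exp} to both solutions. Since $m\ge2^s$ on $J$ and $|J|=1$, we get
$$
2^{-s}\|u_n(T)-u(T)\|_{H^{s,a}}\ge\|U_n(\cdot,T)-U(\cdot,T)\|_{L^1(J)}
\ge\tfrac12T\varepsilon^2-108\,\varepsilon^3>0
$$
for small $\varepsilon$. In both parts the data have $H^{s,a}$ norm
$\lesssim\varepsilon$, hence at most $r$. This proves Theorem \ref{ill}.\hfill$\Box$

\section{The Bilinear Estimate}

It remains to prove Proposition \ref{bil}. We first show that, for $f,g\ge0$,
\begin{equation}\label{conv}
\Big\|m(\xi)\int K(\xi,\eta)f(\xi+\eta)g(\eta)\,d\eta\Big\|_{L^2_\xi}
\lesssim\|mf\|_{L^2}\|mg\|_{L^2}.
\end{equation}
With $F=mf$ and $G=mg$, the function on the left is
$\int M(\xi,\eta)F(\xi+\eta)G(\eta)\,d\eta$. By Lemma \ref{weight},
$M\lesssim k(\eta)+M_0$, where
$$
M_0(\xi,\eta)=k(\xi+\eta)+k(\xi)+|\eta|^{\frac12}q(\xi\eta).
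$$
By Minkowski's inequality, the term $k(\eta)$ contributes at most
$$
\|F\|_{L^2}\|kG\|_{L^1}\le\|k\|_{L^2}\|F\|_{L^2}\|G\|_{L^2}.
$$
For the other term, note that
$\|M_0(\cdot,\eta)\|_{L^2}\le2\|k\|_{L^2}+\|q\|_{L^2}$ for every $\eta\ne0$. The
Cauchy--Schwarz inequality in $\eta$ then gives
\begin{align*}
\int\Big(\int M_0(\xi,\eta)F(\xi+\eta)G(\eta)\,d\eta\Big)^2d\xi
&\le\|F\|_{L^2}^2\iint M_0(\xi,\eta)^2G(\eta)^2\,d\xi\,d\eta\\
&\lesssim\|F\|_{L^2}^2\|G\|_{L^2}^2 .
\end{align*}
This proves \eqref{conv}.

Now let $U,V\in Z_T$, and let $h_{\xi,\eta}(t)$ be the inner integral in \eqref{N}. By
Lemma \ref{osc},
\begin{equation}\label{maj}
\int[h_{\xi,\eta}]_\xi\,d\eta\lesssim(1+T)\int K(\xi,\eta)\,[U](\xi+\eta)\,[V](\eta)\,d\eta .
\end{equation}
By \eqref{conv}, the right side is finite for almost every $\xi$. For such $\xi$, the
integral \eqref{N} converges absolutely and is continuous in $t$ by dominated
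convergence, and $[N(U,V)](\xi)$ is at most the left side of \eqref{maj}. So
\eqref{conv} gives \eqref{BE}. To obtain \eqref{BE1} with the same $C_T$, multiply
\eqref{maj} by $\jb\xi$, use $\jb\xi\le\jb{\xi+\eta}+\jb\eta$ under the integral, and
apply \eqref{conv} to each of the two terms. Proposition \ref{bil} is proved, and with
it Theorems \ref{ill} and \ref{well}.\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, On the regularization mechanism for the
periodic Korteweg--de Vries equation, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for
a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006), 228--259.

\bibitem{CG} K. Chouk and M. Gubinelli, Nonlinear PDEs with modulated dispersion I:
Nonlinear Schr\"odinger equations, arXiv:1303.0822.

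\bibitem{C} M. Christ, Power series solution of a nonlinear Schr\"odinger equation, in
Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163,
Princeton Univ. Press, 2007, 131--155.

\bibitem{CD} S. Correia and R. Deiga, Sharp local well-posedness for the quadratic
nonlinear Schr\"odinger system on the line, arXiv:2612.05715.

\bibitem{Gu} M. Gubinelli, Rough solutions for the periodic Korteweg--de Vries
equation, Commun. Pure Appl. Anal. 11 (2012), 709--733.

\bibitem{Guo} Z. Guo, Global well-posedness of Korteweg--de Vries equation in
$H^{-3/4}(\R)$, J. Math. Pures Appl. 91 (2009), 583--597.

\bibitem{IO} T. Iwabuchi and T. Ogawa, Ill-posedness for the nonlinear Schr\"odinger
equation with quadratic non-linearity in low dimensions, Trans. Amer. Math. Soc. 367
(2015), 2613--2630.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Quadratic forms for the 1-D semilinear
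Schr\"odinger equation, Trans. Amer. Math. Soc. 348 (1996), 3323--3353.

\bibitem{K} N. Kishimoto, Low-regularity bilinear estimates for a quadratic nonlinear
Schr\"odinger equation, J. Differential Equations 247 (2009), 1397--1439.

\bibitem{KT} N. Kishimoto and K. Tsugawa, Local well-posedness for quadratic nonlinear
Schr\"odinger equations and the ``good'' Boussinesq equation, Differential Integral
Equations 23 (2010), 463--493.

\bibitem{LW} Y. Li and Y. Wu, On a quadratic nonlinear Schr\"odinger equation: sharp
well-posedness and ill-posedness, arXiv:0910.4537.

\bibitem{NTT} K. Nakanishi, H. Takaoka and Y. Tsutsumi, Counterexamples to bilinear
estimates related with the KdV equation and the nonlinear Schr\"odinger equation,
Methods Appl. Anal. 8 (2001), 569--578.

\bibitem{OS} S. Oh and A. Stefanov, Local well-posedness for quadratic Schr\"odinger
equations in $\mathbf R^{1+1}$: a normal form approach, arXiv:1105.1713.

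\bibitem{S} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations,
Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Tao} T. Tao, Multilinear weighted convolution of $L^2$ functions, and
applications to nonlinear dispersive equations, Amer. J. Math. 123 (2001), 839--908.

\bibitem{T} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and
nonlinear groups, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{W} Y. Wang, Remark on well-posedness of quadratic Schr\"odinger equation with
nonlinearity $u\bar u$ in $H^{-1/4}(\R)$, arXiv:0910.0939.

\end{thebibliography}

\end{document}
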